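\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\Poi{\textup{Poi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\title[Density invariance for Voronoi percolation]{The failure of density invariance for Voronoi percolation in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every dimension $d \ge 3$ the limiting crossing probabilities of Voronoi percolation depend on the density from which the points are sampled. This disproves, in these dimensions, the density invariance conjecture of Benjamini and Schramm from 1998. For each subcritical $p$, a density taking only two values changes the limit from $0$ to $1$. Moreover, a generic \emph{continuous} density moves the threshold out of the critical window along a sequence of intensities. The main tools are a randomly coloured cluster of points that acts like a single red point, and a bound on the effect of changing the points in a box in terms of the influences of the colours.
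\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Voronoi percolation on a manifold is built from two pieces of data: a measure, from which the points are sampled, and a metric, which determines their cells. In 1998, Benjamini and Schramm~\cite{BS} proved that, in dimensions two and three, a smooth conformal change of the metric has no effect on crossing probabilities in the limit of high intensity. A conformal map changes the measure as well as the metric, and so they proposed a complementary statement, the \emph{density invariance conjecture}: the limiting crossing probabilities are also unaffected if one measure comparable to the Riemannian volume is replaced by another.\footnote{We take the conjecture in the general form announced in the abstract of~\cite{BS}, `comparable' meaning that the density is bounded above and below by positive constants. Nothing proved here affects its planar case.} The two statements together would imply conformal invariance.

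The conjecture is natural, since a density looks constant near almost every point, and the homogeneous model is unchanged by scaling. It also fits well with what has been proved since. In the plane, Bollob\'as and Riordan~\cite{BR} showed that the critical probability is $1/2$, Tassion~\cite{T} proved the box-crossing property, and a proof of Cardy's formula for the homogeneous model appeared in a recent preprint~\cite{OAI}. For curved spaces, Hansen and M\"uller~\cite{HM} (in the hyperbolic plane) and B\"uhler, Dembin, Radhakrishnan and Severo~\cite{BDRS} (for a large class of manifolds of any dimension) showed that the critical probability tends to the Euclidean one as the intensity grows.

We will show that the conjecture is nevertheless false in every dimension $d \ge 3$, already on the flat torus $\TT = \RR^d / \Z^d$. By a \emph{density} we mean a measurable function $\rho \colon \TT \to \RR$ that is bounded above and below by positive constants. Under $\Pr_{\rho,p}$, take a Poisson process of intensity $\rho$, colour each point red with probability $p$ and blue otherwise, and give each point's colour to its (closed) Voronoi cell. Let $H$ be the event that the union of the red cells contains a path joining the slabs
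$$S_1 = \big\{ x \in \TT : |x_1| \le 1/8 \big\} \qquad \textup{and} \qquad S_2 = \big\{ x \in \TT : |x_1 - 1/2| \le 1/8 \big\}.$$
For this event, the conjecture asserts that
\begin{equation}\label{eq:conj}
\Pr_{\lambda\rho,p}(H) - \Pr_{\lambda,p}(H) \, \to \, 0 \qquad \textup{as } \lambda \to \infty.
\end{equation}
Let $p_c$ be the critical probability of homogeneous Voronoi percolation in $\RR^d$; it lies in $(0,1)$ by~\cite{BBQ}. It follows from the work of Duminil-Copin, Raoufi and Tassion~\cite{DRT} that $\Pr_{\lambda,p}(H)$ tends to $0$ if $p < p_c$, and to $1$ if $p > p_c$ (see Lemma~\ref{lem:homog}).

\begin{thm}\label{thm:bounded}
Let $d \ge 3$ and $0 < p < 1$. There exists a density $\rho$, taking only two values, such that
$$\Pr_{\lambda\rho,p}(H) \, \to \, 1 \qquad \textup{as } \lambda \to \infty.$$
In particular, for every $0 < p < p_c$ there is a density for which the difference in~\eqref{eq:conj} tends to $1$.
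\end{thm}

The construction rests on a classical fact: in three dimensions, points on two skew lines have a Delaunay graph that contains a complete bipartite graph. We refer to Erickson~\cite{E} for this and many related examples. Our density is large on a network of thin needles, repeated at every scale, and the Delaunay graph along this network is so well connected that a small proportion of red points suffices for a crossing.

One might hope to repair the conjecture by requiring $\rho$ to be continuous. The oscillation of $\rho$ at the scale of the cells then tends to zero, and needles of the kind just described cannot occur. Our second theorem shows that the threshold moves even so. The continuous densities, with the supremum norm, form a Baire space, and we call a property \emph{generic} if it holds on a countable intersection of dense open sets.

\begin{thm}\label{thm:generic}
Let $d \ge 3$. For a generic continuous density $\rho$, there exist $\lambda_k \to \infty$ and $p_k \to p_c$ such that one of the following holds:
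\begin{itemize}
\item[$(a)$] $p_k < p_c$, \ $\Pr_{\lambda_k\rho,p_k}(H) \to 1$ \ and \ $\sup_{\lambda \ge \log \lambda_k} \Pr_{\lambda,p_k}(H) \to 0$;
\item[$(b)$] $p_k > p_c$, \ $\Pr_{\lambda_k\rho,p_k}(H) \to 0$ \ and \ $\inf_{\lambda \ge \log \lambda_k} \Pr_{\lambda,p_k}(H) \to 1$.
\end{itemize}
In particular, $\Pr_{\lambda\rho,p_c}(H)$ has $0$ or $1$ as a limit point as $\lambda \to \infty$.
\end{thm}

The range of $\lambda$ in $(a)$ and $(b)$ shows that the discrepancy cannot be removed by adjusting the intensity of the homogeneous model. The theorem comes from a quantitative statement (Theorem~\ref{thm:shift}): a suitable perturbation of the density of size $\delta$ moves the threshold by at least a fixed power of $\delta$.

\begin{rmk}
In dimensions $3 \le d \le 5$ one expects $\Pr_{\lambda,p_c}(H)$ to stay away from $0$ and $1$. If it does, then by Theorem~\ref{thm:generic} the limit~\eqref{eq:conj} fails at the fixed value $p = p_c$ for a generic continuous density. We do not prove this non-degeneracy, and neither theorem depends on it. Our argument does not decide which of $(a)$ and $(b)$ occurs, and it says nothing about a fixed smooth density.
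\end{rmk}

The difficulty in Theorem~\ref{thm:generic} is that a small change of density adds red and blue points in the same proportions as before, so its effect has no evident sign. We deal with this in two steps. First, we construct a probability density $g$ such that $K$ points sampled from $g$, \emph{coloured at random}, usually do at least as much for the crossing as one red point. Second, we express the operation of adding such a cluster as a signed combination of the operations of adding a faint multiple of $g$ to the intensity. The positive and negative parts of this combination give two small random perturbations of the density whose thresholds differ, and at least one of these thresholds must differ from $p_c$.

To control the errors, we compare changes in the point set with changes in the colours. Since an absent point lies between a blue point and a red one, the effect of inserting a point is at most the influence of its colour. This observation was used by Ahlberg, Griffiths, Morris and Tassion~\cite{AGMT} to bound the variance of quenched crossing probabilities, and a version for infinitesimal boxes appears in~\cite{DRT}. We will need a version for large boxes, with a constant that is exponential only in the surface area. It is used in a differential inequality of the type introduced by Aizenman and Grimmett~\cite{AG}. A similar balance, between the cost of a local modification and the probability of a large cell, appears in the work of Dembin and Severo~\cite{DS}.

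The paper has four further sections. In Section~\ref{sec:inf} we prove the bound for boxes. Section~\ref{sec:geom} contains the two geometric constructions, and is the only place where we need $d \ge 3$. In Section~\ref{sec:shift} we construct the two perturbations and show that their thresholds are sharp and distinct. The main theorems are deduced in Section~\ref{sec:proof}. A reader interested only in Theorem~\ref{thm:bounded} may go directly to Sections~\ref{sec:needles} and~\ref{sec:proof}.

\section{Geometry and influence}\label{sec:inf}

In this section we bound the probability that the contents of a box matter for the crossing. We dilate $\TT$, together with $S_1$ and $S_2$, to the torus $\TT_L = \RR^d / L\Z^d$, where $L$ is a large multiple of $8$. Fix $p_0 \in (0,1/4)$ and $M \ge 2$. We assume that $p_0 \le p \le 1 - p_0$, and write $C$ and $c$ for positive constants that depend only on $d$, $p_0$ and $M$.

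A \emph{configuration} $\omega$ is a finite set of coloured points, and $f(\omega)$ denotes the indicator of $H$. A point $y \in \TT_L$ is red if its distance to the red points of $\omega$ is at most its distance to the blue ones. Hence $f$ is \emph{increasing}: adding red points or deleting blue points cannot decrease it. Write $z^+$ and $z^-$ for a red and a blue point at $z$, and set
$$\Delta_z(\omega) \, = \, f(\omega \cup z^+) - f(\omega \cup z^-).$$
Since $f(\omega \cup z^-) \le f(\omega) \le f(\omega \cup z^+)$, inserting a point of either colour at $z$ changes $f$ by at most $\Delta_z$. The perturbation formula for Poisson processes~\cite[Theorem~19.1]{LP} says that the derivative of $\Ex[f]$ with respect to the intensity is the expected effect of inserting a point. In particular,
\begin{equation}\label{eq:russo}
\frac{d}{dp} \, \Pr_{\rho,p}(H) \, = \, \int_{\TT_L} \rho(z) \, \Ex_{\rho,p}[\Delta_z] \, dz.
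\end{equation}

For $j \in \Z^d/L\Z^d$ and an integer $m \ge 0$, let $\Lambda_m(j) = j + [-m-\frac12,m+\frac12)^d$, and let $Q_j = \Lambda_0(j)$. Define $f^+_{j,m}(\omega)$ and $f^-_{j,m}(\omega)$ to be the maximum and minimum of $f$ over all configurations that agree with $\omega$ outside $\Lambda_m(j)$, and put\footnote{These functions, like the function $\eps_0$ of Lemma~\ref{lem:replace}, are defined by quantifying over a Borel family, and so are universally measurable.}
$$X_{j,m} \, = \, f^+_{j,m} - f^-_{j,m}.$$
Thus $X_{j,m}$ depends only on the points outside $\Lambda_m(j)$, and it bounds the effect of any change made inside.

\begin{thm}\label{thm:box}
Let $m \ge 0$, and let $L$ be sufficiently large in terms of $m$. If $1 \le \rho \le M$, then
$$\sum_j \Ex_{\rho,p}[X_{j,m}] \, \le \, \exp\big( C (m+1)^{d-1} \big) \int_{\TT_L} \Ex_{\rho,p}[\Delta_z] \, dz.$$
\end{thm}

The idea is to paint a shell around the box. Fix $j$, and let $\Sigma = \Lambda_{m+2d}(j) \setminus \Lambda_m(j)$, which consists of $|\Sigma| \le C(m+1)^{d-1}$ unit cubes. To obtain $\omega^+$ from $\omega$, delete all blue points in $\Sigma$, and then add a uniformly placed red point to each cube of $\Sigma$ that is empty. Define $\omega^-$ in the same way with the colours exchanged.

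\begin{lemma}\label{lem:shield}
$X_{j,m}(\omega) \le f(\omega^+) - f(\omega^-)$.
\end{lemma}

\begin{proof}
We have $f(\omega^-) \le f(\omega) \le f(\omega^+)$ for every $\omega$, so it suffices to show that $f(\omega^+)$ and $f(\omega^-)$ do not depend on the points in $\Lambda_m(j)$.

Let $\Pi$ be the boundary of $\Lambda = \Lambda_{m+d}(j)$. In both $\omega^+$ and $\omega^-$, each point of $\Pi$ is within distance $\sqrt{d}$ of a point of the configuration in $\Sigma$, whereas its distance to the complement of $\Sigma$ is at least $d$. So $\Pi$ is entirely red in $\omega^+$ and entirely blue in $\omega^-$. A geodesic from outside $\Lambda$ to $\Lambda_m(j)$ crosses $\Pi$, so the same comparison shows that the colouring outside $\Lambda$ does not depend on the points in $\Lambda_m(j)$.

In $\omega^-$, a red crossing avoids $\Pi$ and is too long to fit inside $\Lambda$, so it lies outside $\Lambda$. In $\omega^+$, the part of a crossing between its first and last visits to $\Lambda$ may be replaced by a path in $\Pi$, because $\Pi$ is connected and meets $S_i$ whenever $\Lambda$ does. In both cases the colouring inside $\Lambda$ is irrelevant.
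\end{proof}

\begin{lemma}\label{lem:cost}
$\displaystyle \Ex\big[ f(\omega^+) - f(\omega^-) \big] \le e^{C|\Sigma|} \int_\Sigma \Ex[\Delta_z(\omega)] \, dz$.
\end{lemma}

\begin{proof}
We bound $\Ex[f(\omega^+) - f(\omega)]$; the bound for $\Ex[f(\omega) - f(\omega^-)]$ is obtained by exchanging the colours. For $s \in [0,1]$, form $\omega_s$ by retaining each blue point in $\Sigma$ with probability $s$. The law of $\omega_s$ is at most $e^{M|\Sigma|}$ times that of $\omega$, so the perturbation formula gives
\begin{align*}
\Ex\big[ f(\omega_0) - f(\omega) \big] & \, = \, \int_0^1 \!\! \int_\Sigma (1-p) \rho(z) \, \Ex\big[ f(\omega_s) - f(\omega_s \cup z^-) \big] \, dz \, ds \\
& \, \le \, M e^{M|\Sigma|} \int_\Sigma \Ex[\Delta_z(\omega)] \, dz.
\end{align*}

Now pass from $\omega_0$ to $\omega^+$ by treating the cubes of $\Sigma$ one at a time. Under the law of $\omega$, a given cube has no blue point with probability at least $e^{-M}$, and it contains exactly one point, red and located in $dz$, with probability at least $p_0 e^{-M} dz$. The cubes are independent, so the law of each intermediate configuration is at most $(2e^M/p_0)^{|\Sigma|}$ times that of $\omega$. The step at a cube $Q$ therefore increases the expectation of $f$ by at most
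$$(2e^M/p_0)^{|\Sigma|} \int_Q \Ex[\Delta_z(\omega)] \, dz.$$
Summing over $Q$ completes the proof.
\end{proof}

Each $z \in \TT_L$ lies in the shells of exactly $|\Sigma|$ values of $j$, so Theorem~\ref{thm:box} follows by summing Lemmas~\ref{lem:shield} and~\ref{lem:cost} over $j$.

\section{Dense Delaunay graphs}\label{sec:geom}

In this section we construct two point sets whose connectivity hardly depends on their colouring. Both contain large complete bipartite graphs of adjacent cells, and so have no planar analogue. From now on $d \ge 3$.

\subsection{A network of needles}\label{sec:needles}

Let $\V$ be the set of points $(v_1,v_2,0,\ldots,0) \in \Z^d$ such that $v_1$ and $v_2$ are not both odd. With edges between points at distance $1$, this is the lattice $(2\Z)^2$ with every edge subdivided once. Set $e_v = e_2$ if $v_1$ is odd, $e_v = e_1$ if $v_2$ is odd, and $e_v = e_3$ otherwise. Observe that if $v$ and $w$ are adjacent, then $w - v$, $e_v$ and $e_w$ are orthonormal.

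Given $0 < \gamma \le 1/10$, let $r = \gamma^2/10$, and define the \emph{needle}
$$N_v \, = \, \big\{ v + s e_v + y \, : \, |s| \le 1/10, \ y \perp e_v, \ |y| \le r \big\}.$$
We call $s$ the \emph{height} of the point $v + se_v + y$, and write $N = \bigcup_{v \in \V} N_v$. Given a configuration in $\RR^d$, say that $v \in \V$ is \emph{good} if:
\begin{itemize}
\item[$(i)$] every point of the configuration in the ball $B(v,2)$ lies in $N$;
\item[$(ii)$] $N_v$ contains a red point;
\item[$(iii)$] the heights of any two points in $N_v$ differ by at least $\gamma$.
\end{itemize}

\begin{lemma}\label{lem:needles}
If $v,w \in \V$ are adjacent and good, then the cell of each point in $N_v$ meets the cell of each point in $N_w$.
\end{lemma}

\begin{proof}
Let $x \in N_v$ and $x' \in N_w$ be points of the configuration, with heights $s$ and $s'$, and consider the segment
$$y(\tau) \, = \, v + \tau (w - v) + s e_v + s' e_w, \qquad 0 \le \tau \le 1.$$
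If $|\tilde{s} - s| \ge \gamma$ and $|\tilde{s}| \le 1/10$, then the squared distance from $y(\tau)$ to $v + \tilde{s} e_v$ exceeds that to $v + s e_v$ by at least $\gamma^2$. Both distances are at most $2$, so they differ by at least $\gamma^2/4 > 2r$. By $(iii)$, it follows that $x$ is the nearest point to $y(\tau)$ in $N_v$. Likewise $x'$ is the nearest in $N_w$.

One of $x$ and $x'$ is within distance $\sqrt{1/4 + 1/100} + r < 0.6$ of $y(\tau)$. Every other needle is at distance at least $1 - \sqrt{2}/10 - 1/10 - r > 0.7$, and by $(i)$ so is every point of the configuration outside $N$. The segment is therefore covered by the cells of $x$ and $x'$. Since $y(0)$ is closer to $x$ and $y(1)$ is closer to $x'$, these cells meet.
\end{proof}

\begin{lemma}\label{lem:good}
For every $p, \eta \in (0,1)$ there exist $a_0 > 0$, $\gamma > 0$ and $R > 1$ such that the following holds for all $a \in [a_0, 2^d a_0]$. If the intensity is $aR$ on $N$ and $a$ elsewhere, and points are red with probability $p$, then each $v \in \V$ is good with probability at least $1 - \eta$.
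\end{lemma}

\begin{proof}
Let $\mu = a_0 R |N_v|$. The probabilities that $(i)$, $(ii)$ and $(iii)$ fail are at most
$$2^d a_0 |B(0,2)|, \qquad e^{-p\mu} \qquad \textup{and} \qquad 5 \cdot 4^d \mu^2 \gamma,$$
respectively, the last being a bound on the expected number of pairs with close heights. Choose $a_0$ small, then $\mu$ large, and then $\gamma$ small. These choices determine $R$.
\end{proof}

\subsection{Simulating a red point}\label{sec:proxy}

We next construct a small cluster that can stand in for a single red point, whatever the surrounding configuration. Seen from far away, the cells of a small cluster are almost cones. We will ask that red cells point in almost every direction, and that these cells are joined together near the centre.

\begin{defn}\label{def:proxy}
A finite coloured set $\zeta \subset B(0,\eps)$ is an \emph{$\eps$-proxy} if it contains a red point $a_0$ with the following property. For each unit vector $u_0$, there are a red point $a \in \zeta$ and a unit vector $u$ with $|u - u_0| \le \eps$ such that, in the Voronoi tiling generated by $\zeta$,
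\begin{itemize}
\item[$(i)$] the cell of $a$ contains the ray $\{ tu : t \ge \eps \}$;
\item[$(ii)$] the cells of $a$ and $a_0$ have a common point in $B(0,\eps)$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:proxy}
For every $0 < \eps < 1/4$ there exist $K \ge 2$ and a smooth probability density $g$, with compact support in the open ball $B(0,\eps)$, such that the following holds. A set of $K$ independent points with density $g$, each red with probability $p \ge p_0$, is an $\eps$-proxy with probability at least $1 - \eps$.
\end{lemma}

\begin{proof}
Turning points red preserves the property of being a proxy, so we may take $p = p_0$. Write $e(\theta) = e_1 \cos\theta + e_2 \sin\theta$. Choose a finite $(\eps/2)$-net of the unit sphere whose elements have the form $\alpha_i e(\theta_i) + w_i$, where $\alpha_i > 0$ and $w_i \perp e_1,e_2$. Set $\alpha = \min_i \alpha_i$, $r = \eps\alpha/3$ and $\ell = \alpha r/2$, and consider the circle and the segment
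$$\Gamma_1 = \big\{ r e(\theta) : \theta \in \RR \big\} \qquad \textup{and} \qquad \Gamma_2 = \big\{ s e_3 : |s| \le \ell \big\}.$$
Let $\nu$ be the average of the uniform probability measures on $\Gamma_1$ and $\Gamma_2$. If $K$ is large, then with probability at least $1 - \eps/2$, a coloured sample of $K$ points from $\nu$ consists of distinct points, and includes a red point $a_0 \in \Gamma_2$ and, for each $i$, a red point $a_i = r e(\phi_i)$ with $|\phi_i - \theta_i| \le \eps/2$. The vectors $u_i = \alpha_i e(\phi_i) + w_i$ then form an $\eps$-net. We check $(i)$ and $(ii)$ for $a_i$ and $u_i$.

For any other sample point $b$, we have
$$|t u_i - b|^2 - |t u_i - a_i|^2 \, = \, 2t \langle u_i, a_i - b \rangle + |b|^2 - r^2.$$
If $b \in \Gamma_1$, then $\langle u_i, a_i - b \rangle > 0$ and $|b| = r$. If $b \in \Gamma_2$, then $\langle u_i, a_i - b \rangle \ge \alpha r - \ell = \alpha r / 2$, and $\eps \alpha r > r^2$. In both cases this affine function of $t$ has positive slope and is positive at $t = \eps$, which gives $(i)$.

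For $(ii)$, consider the segment $\{ a_0 + t e(\phi_i) : r/4 \le t \le r \} \subset B(0,\eps)$. At each of its points, $a_i$ is the unique nearest sample point in $\Gamma_1$, and $a_0$ is the unique nearest in $\Gamma_2$. Moreover $a_0$ is strictly closer than $a_i$ when $t = r/4$, and $a_i$ is strictly closer when $t = r$. Hence the two cells meet on the segment.

All of these inequalities are strict, so they survive a small perturbation of the sample, with the vectors $u_i$ and the segments held fixed. There is therefore a deterministic $0 < \gamma < \eps/3$ such that, with probability at least $1 - \eps$, moving each sample point by at most $\gamma$ always yields an $\eps$-proxy. Take $g$ to be the convolution of $\nu$ with a smooth probability density supported in $B(0,\gamma)$.
\end{proof}

It remains to show that a proxy does its job. Let $n \ge 4d$ be an integer, let $\xi \subset \Lambda_{3n}(0)$ be a finite set, and let $z \in Q_0 \setminus \xi$. Write $V$ for the cell of $z$ in the tiling of $\RR^d$ generated by $\xi \cup \{z\}$. We call $(\xi,z)$ \emph{regular} if:
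\begin{itemize}
\item[(R1)] every point of the sphere $\partial B(0,n)$ is within distance $n/2$ of $\xi$;
\item[(R2)] if the cell of $x \in \xi$ meets $V$, then some point has exactly $x$ and $z$ as its nearest points in $\xi \cup \{z\}$; and if a half-space $\{y_1 \le i\}$ or $\{y_1 \ge i\}$ with $i \in \Z$ meets $V$, then the intersection has non-empty interior.
\end{itemize}
Suppose that $\xi$ is a Poisson process with a bounded intensity $b \ge 1$, and that $z$ is uniform and independent of $\xi$. Covering the sphere by a bounded number of balls of radius $n/4$ shows that (R1) fails with probability at most $Ce^{-cn^d}$. When (R1) holds, (R2) holds almost surely, since the points are in general position and no vertex of $V$ has an integer first coordinate.

\begin{lemma}\label{lem:replace}
For each regular pair $(\xi,z)$ there exists $\eps_0(\xi,z) > 0$ with the following property. Let $L$ be sufficiently large in terms of $n$, and let $\omega$ be a configuration on $\TT_L$ whose set of points in $\Lambda_{3n}(j)$ is $j + \xi$. If $\zeta$ is an $\eps$-proxy with $\eps \le \eps_0(\xi,z)$, then
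$$f\big( \omega \cup (j + z + \zeta) \big) \, \ge \, f\big( \omega \cup (j+z)^+ \big).$$
\end{lemma}

\begin{proof}
Translate so that $j = 0$; the boundaries of $S_1$ and $S_2$ remain at integer values of the first coordinate. Let $A$ be the closed ball of radius $n$ about the origin, and set
$$\psi(y) \, = \, |y - z| - \textup{dist}(y,\omega).$$
If $y \notin A$, then (R1) gives $\textup{dist}(y,\xi) \le |y| - n/2$, and so $\psi(y) > 1$. If $y \in A$, then $\textup{dist}(y,\xi) \le 3n/2$, while the other points of $\omega$ are at distance more than $2n$ from $y$. Thus $V = \{ \psi \le 0 \} \subset A$, and inside $A$ all the tilings we consider are determined by $\xi$, $z$ and $\zeta$. Each $S_i$ meets $A$ in one of finitely many possible sets, so the constants chosen below depend only on $(\xi,z)$.

Let $G$ be the graph whose vertices are $S_1$, $S_2$ and the points of $\omega \cup z^+$, in which two points are adjacent if their cells meet, and a point is adjacent to $S_i$ if its cell meets $S_i$. Define $G'$ in the same way for $\omega \cup (z + \zeta)$. In either graph, a crossing corresponds to a path from $S_1$ to $S_2$ whose inner vertices are red. Let $\cN$ be the set of neighbours of $z$ in $G$, and identify the points of $\zeta$ with their translates by $z$.

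\medskip
\noindent \textbf{Claim 1:} If $\eps$ is small, then every edge of $G$ with an endpoint $v \notin \cN \cup \{z\}$ is an edge of $G'$.

\begin{proof}[Proof of claim]
Let $W = v$ if $v$ is a slab, and otherwise let $W$ be the cell of $v$ in the tiling generated by $\omega$. Then $\psi > 0$ on $W$. This is clear for a slab. If $v$ is a point, then $\psi(v) > 0$, so if $\psi$ were non-positive somewhere in $W$ it would also vanish somewhere in $W$, and $v$ would be adjacent to $z$. By compactness, $\psi > \eps$ on all such sets $W$ when $\eps$ is small. The edge is witnessed by a point $y \in W$, and since $\psi(y) > \eps$, the nearest points to $y$ are the same in both configurations. So $y$ witnesses the same edge in $G'$.
\end{proof}

\noindent \textbf{Claim 2:} If $\eps$ is small, then each $v \in \cN$ is adjacent in $G'$ to a red point $a \in \zeta$ that is equal or adjacent to $a_0$.

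\begin{proof}[Proof of claim]
Suppose first that $v$ is a point. By (R2), there is a point $z + t_0 u_0$, with $|u_0| = 1$ and $t_0 > 0$, whose nearest points are exactly $z$ and $v$. The ray from $z$ in the direction $u_0$ crosses their bisector transversally. We can therefore choose $0 < t_1 < t_0 < t_2$ and $\eta > 0$ such that, for every unit vector $u$ with $|u - u_0| \le \eta$, the point $v$ is the nearest point of $\omega$ throughout the segment $\{ z + tu : t_1 \le t \le t_2 \}$, and
$$\psi(z + t_1 u) < -\eta, \qquad \psi(z + t_2 u) > \eta.$$
Let $\eps < \min\{\eta,t_1\}$, and take $a$ and $u$ from Definition~\ref{def:proxy}. Then $a$ is a nearest point of the proxy throughout the segment. It is closer than $v$ at one end and farther at the other, so the cells of $a$ and $v$ meet.

If $v = S_i$, choose instead $z + t_0u_0 \ne z$ in the interior of $V \cap S_i$. For small $\eps$, the point $z + t_0 u$ then lies both in $S_i$ and in the cell of $a$.

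Finally, if $\eps < \textup{dist}(z,\xi)/3$, then every point of $B(z,\eps)$ is closer to the proxy than to $\omega$. So the common point of the cells of $a$ and $a_0$ given by Definition~\ref{def:proxy}$(ii)$ persists.
\end{proof}

Now take a red path from $S_1$ to $S_2$ in $G$. If it avoids $\cN$, then it also avoids $z$, and by Claim~1 it is a path in $G'$. Otherwise, keep its parts before the first visit and after the last visit to $\cN$, which lie in $G'$ by Claim~1, and join them through $a_0$ using Claim~2.
\end{proof}

\section{Moving the threshold}\label{sec:shift}

In this section we construct two small random perturbations of a given density, and prove that their thresholds are distinct and sharp. Let $b$ be a density on $\TT_L$ with $1 \le b \le M - 1$. Given $\eps$, let $K$ and $g$ be as in Lemma~\ref{lem:proxy}, and let $0 < h \le 1$ satisfy $Kh\|g\|_\infty \le 1$.

Let $\pi$ be a probability measure on $\{0,1,\ldots,K\}$. Independently for each $j$, choose $i_j$ according to $\pi$ and $z_j$ uniformly in $j + [-\frac12 + \eps, \frac12 - \eps]^d$, and set
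\begin{equation}\label{eq:bumps}
\rho(x) \, = \, b(x) + \sum_j i_j h \, g(x - z_j).
\end{equation}
We call the terms of the sum \emph{bumps}. The $j$th bump is supported in $Q_j$, so $1 \le \rho \le M$. We regard $\omega$ as the union of the \emph{base points}, of intensity $b$, and the points contributed by the bumps. From now on $\Pr$ and $\Ex$ include the randomness of $\rho$. The restrictions of $\omega$ to the cubes $Q_j$ are still independent. Write
$$P_\pi(p) = \Pr(H) \qquad \textup{and} \qquad \I = \int_{\TT_L} \Ex[\Delta_z] \, dz.$$
Averaging~\eqref{eq:russo} and Theorem~\ref{thm:box} over $\rho$, we obtain
\begin{equation}\label{eq:avg}
\I \, \le \, P_\pi'(p) \, \le \, M \I \qquad \textup{and} \qquad \sum_j \Ex[X_{j,m}] \, \le \, \exp\big( C(m+1)^{d-1} \big) \, \I.
\end{equation}

\subsection{Two perturbations with different thresholds}

\begin{prop}\label{prop:shift}
There exist $\eps, h_0 > 0$, depending only on $d$, $p_0$ and $M$, such that the following holds. For each $0 < h \le h_0$ there are probability measures $\pi^+$ and $\pi^-$ such that, for all sufficiently large $L$ and all $b$,
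$$P_{\pi^+}(p) \, \ge \, P_{\pi^-}(p + \sigma), \qquad \textup{where} \quad \sigma = \frac{p_0}{2M} \Big( \frac{h}{2} \Big)^K,$$
whenever $p_0 \le p \le 1 - p_0 - \sigma$.
\end{prop}

\begin{proof}
We begin by defining $\pi^\pm$. Write $\Poi(t)$ for the Poisson law with mean $t$, and let
$$\beta \, = \, \Big( 1 - \frac{1}{h} \Big) \Poi(0) + \frac{1}{h} \, \Poi(h).$$
Since $e^{-h} \ge 1 - h$, this is a probability measure on the non-negative integers. It has mean $1$, and $\beta(1) = e^{-h}$. Its convolution power $\beta^{*K}$ therefore has mean $K$, and gives mass at least $1 - Kh$ to the value $K$. On the other hand, expanding the convolution gives
$$\beta^{*K} - \beta \, = \, \sum_{i=0}^K c_i \, \Poi(ih),$$
where $\sum_i c_i = 0$ and $0 < Z := \frac12 \sum_i |c_i| \le (2/h)^K$. Define $\pi^\pm(i) = \max\{ \pm c_i, 0 \} / Z$.

For $t \in [0,1]$, let $P(t,p) = P_\pi(p)$ with $\pi = (1-t)\pi^- + t\pi^+$. This is a smooth function of $(t,p)$, and we will prove that
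\begin{equation}\label{eq:diff}
\partial_t P \, \ge \, \sigma \, \partial_p P.
\end{equation}
The proposition then follows, since $t \mapsto P\big( t, p + \sigma(1-t) \big)$ is non-decreasing.

Let $\omega^j$ be $\omega$ without the points of the $j$th bump. By a \emph{cluster of size $k$} at $j$ we mean $k$ independent points with density $g(\cdot - z)$, each red with probability $p$, where the centre $z$ has the law of $z_j$. Given that $i_j = i$, the $j$th bump contributes a cluster whose size has law $\Poi(ih)$. Differentiating with respect to the law of each $i_j$ in turn, we find that
\begin{equation}\label{eq:dt}
Z \, \partial_t P \, = \, \sum_j \Ex\big[ f(\omega^j \cup \zeta_j) - f(\omega^j \cup \zeta'_j) \big],
\end{equation}
where $\zeta_j$ and $\zeta_j'$ are clusters at $j$, independent of $\omega$, whose sizes have laws $\beta^{*K}$ and $\beta$ respectively.

Fix $j$, let $n \ge 4d$ be an integer to be chosen below, and set $m = 3n$. Let $U$ be uniform in $Q_j$, and let $\chi$ be an independent colour that is red with probability $p$. The centre of a cluster, and the location of the point in a cluster of size $1$, each have a density on $Q_j$ bounded by $(1 - 2\eps)^{-d}$. Their laws are thus within $2d\eps$ of that of $U$ in total variation. By Lemma~\ref{lem:proxy}, we may couple $\zeta_j$, $\zeta_j'$, $U$ and $\chi$, independently of $\omega$, so that the following hold outside an event of probability at most $(K+1)h + (4d+1)\eps$:
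\begin{itemize}
\item[$(a)$] $\zeta_j - U$ is an $\eps$-proxy, and $\zeta_j'$ is a single point at $U$ with colour $\chi$.
\end{itemize}
Let $j + \xi$ be the set of base points in $\Lambda_m(j)$, and consider two further conditions:
\begin{itemize}
\item[$(b)$] no bump contributes a point of $\omega$ in $\Lambda_m(j)$;
\item[$(c)$] $(\xi, U - j)$ is regular, and $\eps \le \eps_0(\xi, U - j)$.
\end{itemize}
Condition $(b)$ fails with probability at most $(2m+1)^d Kh$. The law of $\xi$ has density at most $M^{|\xi|}$ with respect to a Poisson process of intensity $1$. By dominated convergence, $(c)$ therefore fails with probability at most $Ce^{-cn^d} + \kappa(n,\eps)$, where $\kappa(n,\eps)$ does not depend on $b$, $j$ or $L$, and tends to $0$ as $\eps \to 0$ for fixed $n$. Hence the event $E_j$ that one of $(a)$, $(b)$ and $(c)$ fails has probability at most
$$q \, := \, Ce^{-cn^d} + \kappa(n,\eps) + (4d+1)\eps + \big( K + 1 + (2m+1)^d K \big) h.$$

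We claim that
$$f(\omega^j \cup \zeta_j) - f(\omega^j \cup \zeta'_j) \, \ge \, \mathbf{1}[\chi \textup{ is blue}] \cdot \Delta_U(\omega) - 2 \cdot \mathbf{1}[E_j] \cdot X_{j,m}(\omega).$$
Indeed, if $E_j$ does not occur, then $\omega^j = \omega$ and this follows from Lemma~\ref{lem:replace}. If $E_j$ occurs, then it holds because the left-hand side is at least $-X_{j,m}$, and $\Delta_U \le X_{j,m}$.

Now, $E_j$ is independent of the points outside $\Lambda_m(j)$, and hence of $X_{j,m}$. Taking expectations, summing over $j$, and using~\eqref{eq:avg} and~\eqref{eq:dt}, we obtain
$$Z \, \partial_t P \, \ge \, p_0 \, \I - 2q \sum_j \Ex[X_{j,m}] \, \ge \, \Big( p_0 - 2q \exp\big( C(3n+1)^{d-1} \big) \Big) \I.$$
Since $n^d$ grows faster than $n^{d-1}$, we can choose first $n$, then $\eps$ (which fixes $K$ and $g$), and then $h_0$, so that the right-hand side is at least $p_0 \I / 2$. As $\partial_p P \le M\I$ and $Z \le (2/h)^K$, this proves~\eqref{eq:diff}.
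\end{proof}

\subsection{A sharp threshold without symmetry}

We will use the following form of the influence inequality of Bourgain, Kahn, Kalai, Katznelson and Linial~\cite{BKKKL}; see~\cite[Section~2]{GJN}. The \emph{influence} of a coordinate on an event is the probability that, given all the other coordinates, the event has conditional probability strictly between $0$ and $1$.

\begin{thm}\label{thm:BKKKL}
There is an absolute constant $c > 0$ such that, for every event of probability $P \in (0,1)$ in a finite product of probability spaces, the influences $I_j$ satisfy
$$\sum_j I_j \, \ge \, c \, P(1-P) \log \frac{1}{\max_j I_j}.$$
\end{thm}

The theorem is usually stated for identical factors. This is no restriction here, since the contents of each cube can be generated from a uniform random variable on $[0,1]$.

The standard way to see that all influences are small is to use translation invariance, as in~\cite{FK} and~\cite{BR}. Our model has no such invariance unless $b$ does. However, if $b$ varies slowly, then a short translation can be compensated by a small change in $p$.

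\begin{prop}\label{prop:sharp}
Let $s, A > 0$, and let $L$ be sufficiently large. Suppose that $|b(x + e_2) - b(x)| \le A/L$ for all $x$, and that $2p_0 \le p < p + s \le 1 - 2p_0$. Then, for every $\pi$,
$$\log \frac{P_\pi(p+s)}{1 - P_\pi(p+s)} - \log \frac{P_\pi(p)}{1 - P_\pi(p)} \, \ge \, c s \log L.$$
\end{prop}

\begin{proof}
Write $P = P_\pi$ and $f_j^\pm = f^\pm_{j,0}$, and display the colour parameter as a subscript. The influence of the cube $Q_j$ on $H$ is at most $I_j(p) := \Ex_p[f_j^+ - f_j^-]$, and $\sum_j I_j(p) \le C P'(p)$ by~\eqref{eq:avg}.

If $\rho, \rho' \ge 1$ and $|\rho - \rho'| \le \kappa$, then
$$p\rho \le (p + \kappa)\rho' \qquad \textup{and} \qquad (1-p)\rho \ge (1 - p - \kappa)\rho',$$
so every increasing function has at least as large a mean under $\Pr_{\rho',p+\kappa}$ as under $\Pr_{\rho,p}$. Let $r = \lceil \sqrt{L} \rceil$ and $\kappa = Ar/L$, and let $v = ke_2$ with $1 \le k \le r$. Translation by $v$ preserves $H$ and the law of the bumps, and changes $b$ by at most $\kappa$. Since the functions $f_j^\pm$ are increasing, it follows that
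$$\Ex_p[f_j^+] \le \Ex_{p+\kappa}[f_{j+v}^+] \qquad \textup{and} \qquad \Ex_p[f_j^-] \ge \Ex_{p-\kappa}[f_{j+v}^-].$$
Using $f^-_{j+v} \le f \le f^+_{j+v}$, we deduce that
$$I_j(p) \, \le \, P(p+\kappa) - P(p-\kappa) + I_{j+v}(p+\kappa) + I_{j+v}(p-\kappa).$$
Averaging over the $r$ choices of $v$ gives
$$\max_j I_j(p) \, \le \, P(p+\kappa) - P(p-\kappa) + \frac{C}{r} \big( P'(p+\kappa) + P'(p-\kappa) \big).$$
The integral of the right-hand side over $[2p_0, 1 - 2p_0]$ is at most $2\kappa + 2C/r = O(L^{-1/2})$. By Markov's inequality, we therefore have $\max_j I_j(p) \le L^{-1/4}$ for all $p$ in this interval outside a set of measure $O(L^{-1/4})$. For these values of $p$, Theorem~\ref{thm:BKKKL} gives $P' \ge c P(1-P) \log L$, and for the others $P' \ge 0$. The proposition follows by integration.
\end{proof}

\section{The proof of the main theorems}\label{sec:proof}

We now return to the unit torus $\TT$. Combining the two propositions of Section~\ref{sec:shift} gives the following theorem, from which we will deduce Theorem~\ref{thm:generic}.

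\begin{thm}\label{thm:shift}
Let $d \ge 3$, and let $\rho_0 \ge 1$ be a Lipschitz density on $\TT$. There exist $c, K, \delta_0 > 0$, depending only on $d$ and $\max \rho_0$, such that the following holds for each $0 < \delta \le \delta_0$, with $\tau = c\delta^K$. For every sufficiently large multiple $L$ of $8$, there is a smooth function $\phi \colon \TT \to [0,\delta]$ such that, with $\rho = L^d(\rho_0 + \phi)$, either
$$\Pr_{\rho, \, p_c - \tau}(H) \, \ge \, 1 - L^{-c\tau} \qquad \textup{or} \qquad \Pr_{\rho, \, p_c + \tau}(H) \, \le \, L^{-c\tau}.$$
\end{thm}

\begin{proof}
Choose $p_0$ with $3p_0 < p_c < 1 - 3p_0$, and set $M = \max \rho_0 + 1$ and $b(x) = \rho_0(x/L)$. Apply Proposition~\ref{prop:shift} with $h = \delta / (K \|g\|_\infty)$, so that the bumps in~\eqref{eq:bumps} have height at most $\delta$. If $c$ and $\delta_0$ are small enough, then $h \le h_0$ and $4\tau \le \sigma \le p_0$, and so
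$$P_{\pi^+}(p_c - 2\tau) \, \ge \, P_{\pi^-}(p_c + 2\tau).$$
Either the left-hand side is at least $1/2$, or the right-hand side is at most $1/2$. By Proposition~\ref{prop:sharp}, in the first case $P_{\pi^+}(p_c - \tau) \ge 1 - L^{-c\tau}$, and in the second $P_{\pi^-}(p_c + \tau) \le L^{-c\tau}$. These quantities are averages over the bumps, so some choice of the bumps satisfies the same inequality. Rescaling this choice to $\TT$ gives $\phi$.
\end{proof}

We also need to locate the threshold of the homogeneous model. Duminil-Copin, Raoufi and Tassion~\cite[Theorem~1]{DRT} proved that, for $p < p_c$, the probability that the origin of $\RR^d$ is joined by a red path to distance $n$ decays exponentially in $n$. The following consequence is routine.

\begin{lemma}\label{lem:homog}
As $\lambda \to \infty$, we have $\Pr_{\lambda,p}(H) \to 0$ if $p < p_c$, and $\Pr_{\lambda,p}(H) \to 1$ if $p > p_c$.
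\end{lemma}

\begin{proof}
Rescale to intensity $1$ on a torus of side $L = \lambda^{1/d}$. On any given cube of side $3L/4$, the colouring can be coupled to agree with that of $\RR^d$ outside an event of probability $O(e^{-cL^d})$.

If $H$ occurs, then one of $O(L^d)$ unit cubes is joined by a red path to distance $L/5$ from its centre. A unit cube is entirely red with positive probability. So if $p < p_c$, then by the FKG inequality (see~\cite[Section~2.1]{DRT}) and exponential decay, each of these events has probability exponentially small in $L$.

If $p > p_c$, then by ergodicity $B(0,L/8)$ meets an unbounded red cluster in $\RR^d$ with probability tending to $1$. This ball is then joined, inside $[-3L/8,3L/8]^d$, to one of the $2d$ faces. By symmetry and the FKG inequality, it is joined to the face $\{x_1 = 3L/8\}$ with probability tending to $1$. The ball lies in $S_1$ and the face lies in $S_2$.
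\end{proof}

For the first theorem we place a copy of the needle network at every dyadic scale, in disjoint layers.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\eta > 0$ be a small absolute constant, and take $a_0$, $\gamma$ and $R$ from Lemma~\ref{lem:good}. For each $k \ge 5$, the set $2^{-k}(N + 10e_3)$ is invariant under $\Z^2 \times \{0\}$, and so projects to a subset $W_k$ of $\TT$. Define $\rho = R$ on $\bigcup_{k \ge 5} W_k$, and $\rho = 1$ elsewhere.

Given a large $\lambda$, choose $k$ such that $a := \lambda 2^{-kd} \in [a_0, 2^d a_0)$. Dilate the torus by $2^k$ and translate by $-10e_3$. Then $W_k$ becomes $N$, and the sets $W_i$ with $i \ne k$ avoid the layer $\{|x_3| \le 2\}$. In this layer the intensity is therefore $aR$ on $N$ and $a$ elsewhere, so each $v \in \V$ is good with probability at least $1 - \eta$.

Consider the part of the lattice $(2\Z)^2$ in the square $[0,2^{k-1}]^2$, and declare an edge open if its two endpoints and its midpoint are good. Whether $v$ is good depends only on the points in $B(v,2)$. Thus each edge is open with probability at least $1 - 3\eta$, and the range of dependence is bounded by an absolute constant. By the theorem of Liggett, Schonmann and Stacey~\cite{LSS}, if $\eta$ is small enough, then the open edges dominate independent bond percolation with parameter $3/4$. They therefore contain a left-right crossing of the square with probability tending to $1$ as $k \to \infty$ (see, e.g.,~\cite[Chapter~3]{BRbook}).

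Choose a red point in each needle along such a crossing. By Lemma~\ref{lem:needles}, the cells of consecutive points meet. The first point lies in $S_1$ and the last in $S_2$, so $H$ occurs. The final assertion of the theorem follows from Lemma~\ref{lem:homog}.
\end{proof}

The second theorem follows from Theorem~\ref{thm:shift} by Baire's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For $k \ge 2$, let $\mathcal{U}_k$ be the set of continuous densities $\rho$ for which there exist $\lambda > k$ and $p$ with $|p - p_c| < 1/k$ such that either
$$p < p_c, \qquad \Pr_{\lambda\rho,p}(H) > 1 - \frac{1}{k} \qquad \textup{and} \qquad \sup_{\lambda' \ge \log \lambda} \Pr_{\lambda',p}(H) < \frac{1}{k},$$
or
$$p > p_c, \qquad \Pr_{\lambda\rho,p}(H) < \frac{1}{k} \qquad \textup{and} \qquad \inf_{\lambda' \ge \log \lambda} \Pr_{\lambda',p}(H) > 1 - \frac{1}{k}.$$
For fixed $\lambda$ and $p$, the law $\Pr_{\lambda\rho,p}$ depends continuously on $\rho$ in total variation, so $\mathcal{U}_k$ is open.

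To see that it is dense, note that every continuous density is a uniform limit of densities $a\rho_0$, where $a > 0$ and $\rho_0 \ge 1$ is Lipschitz. Apply Theorem~\ref{thm:shift} to $\rho_0$, with $\delta$ so small that $\tau < 1/k$. By Lemma~\ref{lem:homog}, if $L$ is large enough then $a(\rho_0 + \phi) \in \mathcal{U}_k$, with $\lambda = L^d/a$ and $p = p_c \pm \tau$. This density is within $a\delta$ of $a\rho_0$, and $\delta$ may be taken arbitrarily small.

A generic continuous density thus lies in every $\mathcal{U}_k$. Passing to a subsequence along which the same alternative holds, we obtain $(a)$ or $(b)$. Since $\Pr_{\lambda\rho,p}(H)$ is non-decreasing in $p$, it follows that $\Pr_{\lambda_k\rho,p_c}(H)$ tends to $1$ in case $(a)$ and to $0$ in case $(b)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMT} D.~Ahlberg, S.~Griffiths, R.~Morris and V.~Tassion, Quenched Voronoi percolation, \emph{Adv. Math.} \textbf{286} (2016), 889--911.

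\bibitem{AG} M.~Aizenman and G.~Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, \emph{J. Stat. Phys.} \textbf{63} (1991), 817--835.

\bibitem{BBQ} P.~Balister, B.~Bollob\'as and A.~Quas, Percolation in Voronoi tilings, \emph{Random Structures Algorithms} \textbf{26} (2005), 310--318.

\bibitem{BS} I.~Benjamini and O.~Schramm, Conformal invariance of Voronoi percolation, \emph{Comm. Math. Phys.} \textbf{197} (1998), 75--107.

\bibitem{BR} B.~Bollob\'as and O.~Riordan, The critical probability for random Voronoi percolation in the plane is $1/2$, \emph{Probab. Theory Related Fields} \textbf{136} (2006), 417--468.

\bibitem{BRbook} B.~Bollob\'as and O.~Riordan, \emph{Percolation}, Cambridge University Press, 2006.

\bibitem{BKKKL} J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson and N.~Linial, The influence of variables in product spaces, \emph{Israel J. Math.} \textbf{77} (1992), 55--64.

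\bibitem{BDRS} T.~B\"uhler, B.~Dembin, R.~R.~Radhakrishnan and F.~Severo, High-intensity Voronoi percolation on manifolds, arXiv:2503.21737.

\bibitem{DS} B.~Dembin and F.~Severo, Supercritical sharpness for Voronoi percolation, arXiv:2311.00555.

\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion, Exponential decay of connection probabilities for subcritical Voronoi percolation in $\RR^d$, \emph{Probab. Theory Related Fields} \textbf{173} (2019), 479--490.

\bibitem{E} J.~Erickson, Nice point sets can have nasty Delaunay triangulations, \emph{Discrete Comput. Geom.} \textbf{30} (2003), 109--132.

\bibitem{FK} E.~Friedgut and G.~Kalai, Every monotone graph property has a sharp threshold, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 2993--3002.

\bibitem{GJN} G.~R.~Grimmett, S.~Janson and J.~R.~Norris, Influence in product spaces, \emph{Adv. in Appl. Probab.} \textbf{48A} (2016), 145--152.

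\bibitem{HM} B.~T.~Hansen and T.~M\"uller, The critical probability for Voronoi percolation in the hyperbolic plane tends to $1/2$, arXiv:2004.01464.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey, Domination by product measures, \emph{Ann. Probab.} \textbf{25} (1997), 71--95.

\bibitem{OAI} OpenAI, Cardy's formula for critical Poisson--Voronoi percolation, preprint, September 2026, github.com/openai/math.

\bibitem{T} V.~Tassion, Crossing probabilities for Voronoi percolation, \emph{Ann. Probab.} \textbf{44} (2016), 3385--3398.

\end{thebibliography}

\end{document}
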